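\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\nil}{\mathsf{nil}}
\newcommand{\new}[1]{(\mathsf{new}\,#1)}
\newcommand{\cond}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}
\newcommand{\msg}[2]{#1\langle #2\rangle}
\newcommand{\out}{\mathit{out}}
\newcommand{\occ}{\mathsf{occ}}
\newcommand{\cnt}{\mathsf{cnt}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\EE}{\mathbb{E}}

\title{The Price of Race Freedom in Message-Passing Concurrency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
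\maketitle

\begin{abstract}
\noindent
Permission-based logics prove that a message-passing program is deterministic by proving that it has no races. We show that race freedom has an exponential cost, whatever permissions are used to enforce it. A deterministic program can recover a secret from whichever $n/2$ of $n$ Shamir shares arrive in $O(n)$ steps. Every race-free program for this task needs $2^{\Omega(n^{1/4}/\sqrt{\log n})}$ steps, even with mobile channels, replication and free local computation. If nondeterministic selection and commutative shared cells are added, polynomial work still requires $n^{\Omega(1)}$ selections or cells of $n^{\Omega(1)}$ bits. We also show that, on inputs without data, race-free work is polynomially equivalent to monotone circuit size. All bounds are unconditional.
\end{abstract}

\section{Introduction}

A concurrent program is much easier to verify when its result does not depend on the scheduler, because one execution then speaks for all the others. Since the work of Karp and Miller \cite{KM} and of Kahn \cite{Kahn}, the standard way to secure this has been to rule out races. Ownership makes the idea local. If a resource can be used only by the holder of a permission for it \cite{OHearn,Boyland}, then threads cannot compete, and each can be analysed by itself.

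Francalanza, Rathke and Sassone \cite{FRS} brought this method to message passing. They give each channel one permission to send and one to receive, and let permissions travel with messages. They prove that a single terminating execution which respects the permissions makes a program deterministic, and they build a separation logic on this result. They present it as a first step, and propose to widen the class of programs by passing channel names and by admitting races in a controlled manner. Behind that proposal lies a question common to all such disciplines. Given a sufficiently generous notion of permission, can every efficient deterministic program be replaced by an efficient race-free one?

\smallskip
In this paper we show that it cannot, and that the gap is exponential already for an everyday task. Suppose that a secret $s$ is stored on $n$ servers by Shamir's scheme \cite{Shamir}, so that any $k$ of the shares $w_1,\dots,w_n$ determine it. Server $i$ sends its share on channel $a_i$, but it may be slow or it may have crashed. The obvious client forwards the shares to a common channel $c$ and decodes the first $k$ that it receives:
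\begin{equation}\label{eq:dec}
\begin{aligned}
\mathit{Dec}&\triangleq \new{c}\bigl(a_1?x.\,c!(1,x)\parallel\dots\parallel a_n?x.\,c!(n,x)\parallel \mathit{Col}(c,\emptyset)\bigr)\\
\mathit{Col}(c,T)&\triangleq \cond{|T|=k}{\bigl(\out!\mathrm{dec}(T)\parallel \mathit{Drop}(c)\bigr)}{c?(i,x).\,\mathit{Col}(c,T\cup\{(i,x)\})}\\
\mathit{Drop}(c)&\triangleq c?(i,x).\,\mathit{Drop}(c).
\end{aligned}
\end{equation}
Here $\mathrm{dec}$ is polynomial interpolation. In the notation of \cite{FRS}, this program meets the specification
\[
\{\,\msg{a_{i_1}}{w_{i_1}}\ast\dots\ast\msg{a_{i_j}}{w_{i_j}}\,\}\quad \mathit{Dec}\quad\{\,\msg{\out}{s}\ast\mathsf{any}\,\}
\]
for every set of $j\ge k$ servers. It takes $O(n)$ steps, and its final state does not depend on the schedule. But the shares race on $c$, so linear permissions cannot explain why it is deterministic.

There is a race-free alternative, provided that we do not count two \emph{identical} messages as competitors. We start one thread for each set of $k$ servers, and all the threads that finish send the same value. This takes $\binom nk$ threads. One might hope to share work between the sets, as a sorting network does when it detects that $k$ signals have arrived. Our main theorem says that no amount of sharing brings the work down to a polynomial. For $k=\lceil n/2\rceil$, every race-free client takes
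\[
2^{\Omega(n^{1/4}/\sqrt{\log n})}
\]
steps on some input. The client may be different for each $n$, may create, pass and reuse channels, and may apply arbitrary functions to the data it holds at unit cost. Race freedom is taken as a property of executions. The bound therefore applies to every logic or type system whose soundness theorem implies that property.

Controlled races help only if there are many of them. If the client may also make $z$ nondeterministic selections between input channels, then its work $W$ satisfies $(z+1)\log W=\Omega(n^{1/4}/\sqrt{\log n})$. Small shared cells with commutative updates do not help either. For inputs that carry no data we obtain a characterisation: up to a polynomial, the race-free work needed for a function is its monotone circuit size.

\smallskip
The proof has two parts. First we turn a program into a \emph{proof system}. Its formulas describe what happens in a run, each rule has at most twelve premises, and only polynomially many formulas, in terms of the work, are true of any one input. Then we show that no such system can derive the secret. The idea is that a formula which follows from many unrelated small sets of shares is almost always true, and so says almost nothing. This adapts Razborov's method of approximation \cite{Razborov}. We cannot simply quote a circuit lower bound, because deciding whether $k$ shares have arrived is easy, and because a thread that holds many shares has exponentially many possible states. The proof of the main theorem is self-contained.

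Section~\ref{sec:lang} defines the language and states the results. Section~\ref{sec:res} describes runs by the resources they use. Section~\ref{sec:logic} introduces the formulas, and Section~\ref{sec:proof} gives the proof system and bounds the cost of its derivations. Section~\ref{sec:app} deduces the results, and Section~\ref{sec:conc} discusses related and future work. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

\section{Language}\label{sec:lang}

We extend the asynchronous calculus of \cite{FRS} with name passing, replication and selection. Each extension makes the lower bounds stronger.

\subsection{Syntax}

Values $v$ are integers or channel names. Expressions $E$ are built from variables and values using \emph{arbitrary} functions on integers, and a condition $B$ compares two integers or tests two names for equality. Below, $c$ stands for a name or a variable.
\[
\begin{aligned}
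P,Q::={}&\nil\ \mid\ P\parallel Q\ \mid\ \new{c}P\ \mid\ \cond{B}{P}{Q}\ \mid\ K(\vec E)\\
\mid{}&c!\vec E\ \mid\ {\ast}c!\vec E\ \mid\ c?\vec x.P\ \mid\ {\ast}c?\vec x.P\ \mid\ \textstyle\sum_{i=1}^{j}c_i?\vec x_i.P_i
\end{aligned}
\]
Calls $K(\vec E)$ refer to possibly recursive definitions $K(\vec x)\triangleq P$. A starred output is a write-once variable, and a starred input is a server. The last form is a \emph{select}. A program is a closed process with input channels $a_1,\dots,a_n$ and output channel $\out$, and its selects have at most $n$ branches. Our upper bounds use only polynomial-time functions in expressions.

\subsection{Reduction Semantics}

A \emph{thread} is a closed process, taken up to renaming of bound identifiers, or a message $\msg{c}{\vec v}$ or ${\ast}\msg{c}{\vec v}$. Threads that begin with a star are \emph{replicated}, except for the unevaluated output ${\ast}c!\vec E$. A \emph{configuration} is a finite multiset of threads. A step consumes the threads on the left of one of the following rules and creates those on the right. We write $\vec v$ for the value of $\vec E$.
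\[
\begin{array}{ll}
\nil\longrightarrow\emptyset & P\parallel Q\longrightarrow P,\ Q\\[2pt]
\new{c}P\longrightarrow P\{c'/c\}\quad(c'\text{ fresh}) & K(\vec E)\longrightarrow P\{\vec v/\vec x\}\quad(K(\vec x)\triangleq P)\\[2pt]
c!\vec E\longrightarrow\msg{c}{\vec v} & {\ast}c!\vec E\longrightarrow{\ast}\msg{c}{\vec v}\\[2pt]
\cond{B}{P}{Q}\longrightarrow P\text{ or }Q,\text{ as $B$ dictates}\quad & \msg{c}{\vec v},\ c?\vec x.P\longrightarrow P\{\vec v/\vec x\}
\end{array}
\]
In the last rule one of the two participants may be replicated, in which case it is not consumed. The receiver may also be a branch of a select, in which case the whole select is consumed. A \emph{redex} consists of the participants of a step, together with the branch if there is one. We do not distinguish between copies of the same thread. Every step consumes one or two threads and creates at most two.

\begin{defi}[Runs]
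An \emph{input} $u$ is a partial map from $[n]$ to tuples of integers. A \emph{run} of $P$ on $u$ is a sequence of steps from the empty configuration. Besides the steps above it may take, at most once each, a step $\mathsf{start}$ that creates $P$ and, for $i$ in the domain of $u$, a step $\mathsf{arrive}(i,u_i)$ that creates $\msg{a_i}{u_i}$.
\end{defi}

A run on a restriction $u|_X$ is thus also a run on $u$. A program cannot tell a missing message from a late one.

\subsection{Determinism and Races}

Following \cite{FRS}, we call $P$ \emph{deterministic} on $u$ if it has no infinite run on $u$ and all its maximal runs end in the same configuration, up to renaming of the names they create.

\begin{defi}[Race]
A configuration has a \emph{race} if it enables two different redexes that consume a common thread and that are not different branches of the same select.
\end{defi}

\begin{defi}[Discipline]
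A program is \emph{$(W,z)$-disciplined} on a set $\UU$ of inputs if every run on an input in $\UU$ has at most $W$ steps, consumes at most $z$ selects, and meets no race. For $z=0$ we say that it is \emph{race-free with work $W$}.
\end{defi}

A race needs two different messages, or two different receivers, on one channel at the same time. This is what linear permissions exclude, however they are transferred. Our definition is more liberal. It allows any number of readers of a write-once variable and any number of clients of a server. It also allows any number of senders of the same value, so a race-free program can wait for the first of several signals, or for any $k$ of them.

\begin{defi}[Decoder]
Let $1\le k\le n<q$, and fix a field with $q$ elements, coded as integers, and $n$ distinct non-zero points in it. A \emph{codeword} $w$ lists the values at these points of a polynomial of degree less than $k$. Its \emph{secret} $s(w)$ is the value at $0$. An \emph{$(n,k)$-decoder} is a program such that, for every codeword $w$:
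\begin{enumerate}
\item no run on $w$ creates a message on $\out$ other than $\msg{\out}{s(w)}$;
\item for every $X\subseteq[n]$ with $|X|=k$, some run on $w|_X$ creates $\msg{\out}{s(w)}$.
\end{enumerate}
\end{defi}

Nothing is required on inputs that are not restrictions of codewords.

\begin{exa}[Three Decoders]\label{ex:three}
The program $\mathit{Dec}$ of \eqref{eq:dec}, with finite sets coded canonically as integers, is a decoder whose runs have $O(n)$ steps. It is deterministic on every $w|_X$. Indeed, a maximal run leaves the forwarders for $i\notin X$, together with either a collector holding $w|_X$, if $|X|<k$, or the secret and the receiver of $\mathit{Drop}$, if $|X|\ge k$.

For a race-free decoder, take private channels $b_1,\dots,b_n,c$ and run in parallel the threads $a_i?x.{\ast}b_i!x$, the thread $c?x.\out!x$, and for each set $X=\{i_1,\dots,i_k\}$ a thread
\[
b_{i_1}?x_1\dots b_{i_k}?x_k.\ c!\mathrm{dec}(\{(i_1,x_1),\dots,(i_k,x_k)\}).
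\]
On a codeword all messages on $c$ are equal, so there is no race. The work is $O(n+k\binom nk)$.

Finally, a single thread that selects $k$ times among $a_1,\dots,a_n$ and then decodes is an $(O(n),k)$-disciplined decoder.
\end{exa}

\begin{thm}[Decoding]\label{thm:main}
There is an absolute constant $c_0>0$ such that, whenever $m=\min(k,n-k)\ge2$, every $(n,k)$-decoder that is $(W,z)$-disciplined on the codewords satisfies
\[
(z+1)\log W\ \ge\ c_0\,\frac{m^{1/4}}{\sqrt{\log m}}.
\]
\end{thm}

For the second result the input messages are empty, so an input is a set $X\subseteq[n]$. A program \emph{signals} a Boolean function $f$ if, for every $X$, some run on $X$ creates $\msg{\out}{}$ exactly when $f(X)=1$. Such an $f$ is monotone. Monotone circuits have binary \textsc{and} and \textsc{or} gates and constants.

\begin{thm}[Signalling]\label{thm:signal}
If $f$ has a monotone circuit of size $C$, then a race-free program signals $f$ with work $O(n+C)$. If a $(W,z)$-disciplined program signals $f$, then $f$ has a monotone circuit of size $W^{O(z+1)}$.
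\end{thm}

Both theorems are proved in Section~\ref{sec:app}. Until Section~\ref{sec:cost} we fix a program that is $(W,z)$-disciplined on a finite set $\UU$ of inputs, and we put $M=8W^2$.

\section{Resourcing for Runs}\label{sec:res}

We cannot assume that our program comes with permissions. We work instead with the resources that its runs actually use.

\subsection{Slots and Events}

\begin{defi}[Slots and Events]
A step that consumes a thread $p$, when $j-1$ copies of $p$ have been consumed earlier in the run, \emph{uses the slot} $(p,j)$. The \emph{event} of a step is its redex together with the one or two slots it uses. The steps $\mathsf{start}$ and $\mathsf{arrive}(i,v)$ are events without slots.
\end{defi}

No slot is used twice in a run, and so no event occurs twice. The choice of fresh names is immaterial. We therefore reserve a separate name for each event, generating names and events together by induction, and let a restriction step create the name reserved for its event. An event then determines the threads it creates. The configuration after a run, and the events that can extend the run, depend only on its \emph{set} of events.

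A run is \emph{ready} for the slot $(p,j)$ if it creates at least $j$ copies of $p$ and, when $j>1$, uses the slot $(p,j-1)$. The following is immediate from the definitions.

\begin{lem}[Enabling]\label{lem:enable}
An event with slots can extend a run if and only if the run is ready for each of its slots, uses none of them, and has created its replicated participant, if there is one.
\end{lem}

Slots contain data, so there are very many of them over all inputs. We hash them to a small range. We also fix in advance how selects are resolved.

\begin{defi}[Colourings and Arbiters]
A \emph{colouring} $\chi$ maps slots to $[M]$. An \emph{arbiter} is a map $A:[M]\to[n]$ that differs from $1$ on at most $z$ colours. Given $\chi$, the arbiter \emph{allows} every event except those that consume a select at a slot $\sigma$ through a branch other than $A(\chi(\sigma))$. An \emph{$A$-run} is a run whose events are all allowed.
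\end{defi}

\begin{lem}[Coverage]\label{lem:cover}
There are at most $(Mn)^z$ arbiters. For any run on an input in $\UU$, a uniformly random colouring is injective on the slots of the run with probability at least $3/4$. In that case the run is an $A$-run for some arbiter $A$.
\end{lem}

\begin{proof}
An arbiter is specified by a list of $z$ pairs, each a colour and a branch. A run uses at most $2W$ slots, so a collision has probability at most $\binom{2W}{2}/M\le1/4$. If there is none, let $A$ record the branches that the run takes.
\end{proof}

\subsection{Dynamic Properties of Runs}

From now on we also fix $\chi$ and $A$. The next lemma is the only consequence of race freedom that we need. It is a form of Keller's theorem \cite{Keller}, and corresponds to the partial confluence property of \cite{FRS}.

\begin{lem}[Union]\label{lem:union}
If $\pi$ and $\tau$ are $A$-runs on $u\in\UU$, then $\pi$ extends to an $A$-run on $u$ whose events are exactly those of $\pi$ and of $\tau$.
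\end{lem}

\begin{proof}
Suppose that two different allowed events $e,e'$ can both extend some $A$-run. If both have slots, their redexes differ, since the run determines the slots. They are not different branches of one select, since both would use the same slot of it and $A$ allows only one branch there. As there is no race, they consume no common thread. Hence $e$ can still occur after $e'$. This is also clear when one of them has no slots. So an allowed event that can extend an $A$-run remains able to do so until it occurs.

We now use induction on the total length of $\pi$ and $\tau$. If $\tau$ is empty there is nothing to prove, so let $\tau=\tau'e$. By induction there are $A$-runs $\pi_1$ extending $\pi$ and $\tau_1$ extending $\tau'$, each consisting of the events of $\pi$ and $\tau'$. If $e$ occurs in $\pi$, take $\pi_1$. Otherwise $e$ can extend $\tau'$ and does not occur in $\tau_1$, so it can extend $\tau_1$. It can therefore extend $\pi_1$, which has the same events.
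\end{proof}

In particular, a race-free program is deterministic, because all its maximal runs have the same events.

\begin{defi}[Avoiding a Colour]
For $u\in\UU$ and $0\le h\le M$, let $R_h(u)$ be the set of events that occur in some $A$-run on $u$ that uses no slot of colour $h$.
\end{defi}

No slot has colour $0$, so $R_h(u)\subseteq R_0(u)$. Runs have length at most $W$. By Lemma~\ref{lem:union}, $R_h(u)$ is therefore the set of events of a \emph{single} $A$-run that avoids colour $h$, and we shall treat it as such a run. In particular $|R_h(u)|\le W$.

\section{Logic}\label{sec:logic}

We want formulas from which the behaviour of the program follows by local rules that are valid on all inputs in $\UU$. It is not enough to record which threads are created. A message and a receiver that meet on one input may both be created on another input and yet never meet, because the channel is reused and the receiver is gone before the message appears. We must also record that the message can be created while the receiver's slot is still unused. This is the purpose of the colours.

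Fix a total order $\prec$ on all events.

\begin{defi}[Facts]
For $0\le h\le M$, an event $e$, a thread $p$ and $j\ge1$, the \emph{facts} $\occ_h(e)$ and $\cnt_h(p,e,j)$ are interpreted over $u\in\UU$ as follows.
\[
\begin{array}{lcl}
u\models\occ_h(e)&\text{iff}& e\in R_h(u);\\[3pt]
u\models\cnt_h(p,e,j)&\text{iff}& e\in R_h(u),\ e\text{ creates }p,\text{ and the events }e'\preceq e\text{ of }R_h(u)\\
&&\text{together create at least $j$ copies of }p.
\end{array}
\]
\end{defi}

There may be exponentially many facts that hold of \emph{some} input. What matters is that few hold of any \emph{one} input.

\begin{lem}[Few Facts]\label{lem:few}
Each $u\in\UU$ satisfies at most $45W^4$ facts.
\end{lem}

\begin{proof}
For each $h$ there are at most $W$ events $e\in R_h(u)$, at most $2W$ pairs $(e,p)$ in which such an event creates $p$, and at most $2W$ possible values of $j$. The total is at most $(M+1)(W+4W^2)\le45W^4$.
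\end{proof}

\section{Proof System}\label{sec:proof}

\subsection{Rules}

Let $e$ be an event with slots and let $0\le g\le M$. A \emph{$g$-support} of $e$ is a set of facts consisting of:
\begin{itemize}
\item for each slot $(p,j)$ of $e$, a fact $\cnt_g(p,e',j)$ and, if $j>1$, a fact $\occ_g(e'')$ in which $e''$ uses the slot $(p,j-1)$;
\item for the replicated participant $p$ of $e$, if there is one, a fact $\cnt_g(p,e',1)$.
\end{itemize}
A support has at most four members. If $u$ satisfies a $g$-support of $e$, then $R_g(u)$ is ready for the slots of $e$ and has created its replicated participant.

We write $u\vdash\varphi$, for any input $u$, if $\varphi$ can be derived by the following rules.
\begin{description}
\item[\textsc{Start}] Infer $\occ_h(\mathsf{start})$.
\item[\textsc{Arr}] Infer $\occ_h(\mathsf{arrive}(i,v))$, provided that $u_i=v$.
\item[\textsc{One}] From $\occ_h(e)$ infer $\cnt_h(p,e,j)$, provided that $e$ creates at least $j$ copies of $p$.
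\item[\textsc{Add}] From $\cnt_h(p,e',j')$ and $\occ_h(e)$ infer $\cnt_h(p,e,j)$, provided that $e'\prec e$ and $e$ creates at least $\max(1,j-j')$ copies of $p$.
\item[\textsc{Fire}] Let $e$ be an allowed event with slots, none of colour $h$. From an $h$-support of $e$, together with a $\chi(\sigma)$-support of $e$ for each slot $\sigma$ of $e$, infer $\occ_h(e)$.
\end{description}
Every rule has at most twelve premises, and only \textsc{Arr} mentions the input.

\subsection{Soundness and Completeness}

\begin{thm}[Soundness]\label{thm:sound}
Every $u\in\UU$ that satisfies the premises and side conditions of a rule satisfies its conclusion.
\end{thm}

\begin{proof}
Only \textsc{Fire} needs an argument. We first show that $e\in R_0(u)$. By Lemma~\ref{lem:enable}, it suffices to find an $A$-run that is ready for the slots of $e$, uses none of them, and has created the replicated participant, if any.

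If $e$ has a single slot $\sigma$, then $R_{\chi(\sigma)}(u)$ is such a run. Otherwise $e$ has two slots $\sigma_1,\sigma_2$ and no replicated participant. Put $\pi_i=R_{\chi(\sigma_i)}(u)$. Each $\pi_i$ is ready for both slots and does not use $\sigma_i$. If $\pi_1$ does not use $\sigma_2$, or $\pi_2$ does not use $\sigma_1$, we are done. In the remaining case, cut $\pi_1$ just before the step that uses $\sigma_2$. This prefix is ready for $\sigma_2$ and uses neither slot. In the same way, a prefix of $\pi_2$ is ready for $\sigma_1$ and uses neither slot. Their union, given by Lemma~\ref{lem:union}, is the required run.

Since $R_0(u)$ is a single run, $e$ is its only event that uses a slot of $e$. Suppose that $e\notin R_h(u)$. Then $R_h(u)\subseteq R_0(u)$ uses no slot of $e$. By the $h$-support and Lemma~\ref{lem:enable}, $e$ can extend $R_h(u)$. The extension is an $A$-run that avoids colour $h$, so $e\in R_h(u)$, a contradiction.
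\end{proof}

\begin{thm}[Completeness]\label{thm:complete}
Let $\pi$ be an $A$-run on an input $u$, and suppose that $\chi$ is injective on its slots. Then $u\vdash\occ_0(e)$ for every event $e$ of $\pi$.
\end{thm}

\begin{proof}
We show by induction along $\pi$ that $u\vdash\occ_h(e)$ whenever no step up to and including $e$ uses a slot of colour $h$. For events without slots, use \textsc{Start} or \textsc{Arr}.

Otherwise let $g$ be $h$ or the colour of a slot of $e$. No step before $e$ uses a slot of colour $g$, by assumption in the first case and by injectivity in the second. So $u\vdash\occ_g(e')$ for every earlier event $e'$. By Lemma~\ref{lem:enable}, the earlier events include the users of the preceding slots, and they create enough copies of each participant $p$ of $e$. Applying \textsc{One} and then \textsc{Add} to the earlier creators of $p$, in the order $\prec$, gives the $\cnt_g$ fact that we need. Thus a $g$-support of $e$ is derivable for each such $g$, and \textsc{Fire} applies.
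\end{proof}

\subsection{The Cost of Derivations}\label{sec:cost}

We now forget the program and keep only the features of the proof system established above.

Let $\CC$ be a finite set with the uniform distribution. Suppose that it carries random variables $w_1,\dots,w_m$ and $s$, with values in a set of size $q\ge2$, any $d$ of which are independent and uniform. We write $w$ for a point of $\CC$, and $w_i$ and $s(w)$ for the values at that point. A \emph{pool of weight $V$} is an indexed family of subsets $\varphi\subseteq\CC$, again called facts, such that no point lies in more than $V$ of them. Hence $\sum_\varphi\Pr[\varphi]\le V$.

For $w\in\CC$ and $X\subseteq[m]$, the facts \emph{obtainable} from $(w,X)$ form the least subfamily that contains
\begin{itemize}
\item every fact that includes $\{w':w'_i=w_i\}$ for some $i\in X$, and
\item every fact that includes the intersection of at most twelve obtainable facts, the empty intersection being $\CC$.
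\end{itemize}
The pair $(w,X)$ is \emph{decoded} if some fact obtainable from it is included in $\{w':s(w')=s(w)\}$.

\begin{thm}[Cost of Derivations]\label{thm:cost}
Let $t\ge1$ be an integer, and suppose that
\[
\ell=12t,\qquad r=2\lceil13\,t\log m\rceil,\qquad\kappa=192\,r\ell,\qquad d=(r+1)\ell,\qquad 2(1+\kappa)\,d\le m.
\]
Choose $w\in\CC$ and a $d$-element set $X\subseteq[m]$ uniformly and independently. If $(w,X)$ is decoded with probability at least $3/4$, then $V>2^{t-3}$.
\end{thm}

The plan is to show that, for most pairs $(w,X)$, every obtainable fact is already guaranteed by $t$ of the shares. A reader who wants to see the applications first can go on to Section~\ref{sec:app}.

A \emph{pattern} $\alpha$ is an assignment of values to at most $\ell$ of the variables $w_i$. We treat it both as a set of pairs $(i,v)$ and as the event that these values occur, so that $\Pr[\alpha]=q^{-|\alpha|}$. Inclusions between patterns refer to the sets of pairs. For a family $\GG$ of patterns of equal size, put
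\[
\mu_\GG(\beta)=\sum_{\alpha\in\GG,\ \alpha\supseteq\beta}q^{-(|\alpha|-|\beta|)}.
\]
Thus $\mu_\GG(\emptyset)$ is the expected number of members of $\GG$ that occur. The following lemma says that if this number is large and is not concentrated on any sub-pattern, then some member almost certainly occurs.

\begin{lem}[Spread Families]\label{lem:spread}
Let $r\ge2$ be even, let $\lambda\ge1$, and let $\kappa\ge192\,r\lambda$. Let $\GG$ be a family of patterns of size $\lambda$ over uniform variables, any $r\lambda$ of which are independent. Suppose that $\mu_\GG(\emptyset)\ge\kappa^\lambda$ and that $\mu_\GG(\beta)\le\kappa^{\lambda-|\beta|}$ for every $\beta\neq\emptyset$. Then the probability that no member of $\GG$ occurs is at most $2^{1-r}$.
\end{lem}

\begin{proof}
See Appendix~\ref{app}.
\end{proof}

Assume from now on that $V\le2^{t-3}$, and put $\varepsilon=2^{-t-1}m^{-2\ell}$. The hypotheses force $m\ge4$, so $r\ge24t\log m+t+3$ and hence $2^{1-r}\le\varepsilon/2$. There are at most $m^\ell$ subsets of $[m]$ with at most $\ell$ elements.

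We first discard a few points, so that a fact which is nearly certain given a pattern becomes certain. Start with $\Omega=\CC$. As long as there are a fact $\varphi$ and a pattern $\alpha$ with
\begin{equation}\label{eq:remove}
0<\Pr[(\Omega\cap\alpha)\setminus\varphi]\le\varepsilon\Pr[\alpha\cap\varphi],
\end{equation}
remove $\alpha\setminus\varphi$ from $\Omega$. This stops because $\CC$ is finite. From now on $\Omega$ denotes the final set.

\begin{defi}[Certificates]
A pattern $\alpha$ is a \emph{certificate} of $\varphi$ if $\Omega\cap\alpha\subseteq\varphi$. It is \emph{minimal} if no proper sub-pattern is a certificate of $\varphi$. A pattern is \emph{typical} if $\Pr[\Omega\mid\beta]\ge3/4$ for each of its sub-patterns $\beta$, including itself. A point is typical if every pattern that occurs at it is typical.
\end{defi}

\begin{lem}[Typical Points]\label{lem:typical}
A point of $\CC$ is typical with probability at least $3/4$.
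\end{lem}

\begin{proof}
Each pair $(\varphi,\alpha)$ is used for at most one removal, and the patterns with a given domain partition $\CC$. Therefore
\[
\Pr[\CC\setminus\Omega]\le\varepsilon\sum_\varphi\sum_\alpha\Pr[\alpha\cap\varphi]\le\varepsilon m^\ell V.
\]
Fix a domain of size at most $\ell$. By Markov's inequality, the pattern $\beta$ that a random point has on this domain satisfies $\Pr[\Omega\mid\beta]<3/4$ with probability at most $4\varepsilon m^\ell V$. Summing over domains gives at most $4\varepsilon m^{2\ell}V\le1/4$.
\end{proof}

The next lemma bounds the minimal certificates of a fact \emph{in proportion to the probability of that fact}. This is what allows us to sum over a pool with exponentially many members.

\begin{lem}[Minimal Certificates]\label{lem:minimal}
Let $\varphi$ be a fact, let $1\le j\le\ell$, and let $\GG$ be the family of typical minimal certificates of $\varphi$ of size $j$. Then
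\[
\sum_{\alpha\in\GG}\Pr[\alpha]\le2(1+\kappa)^j\Pr[\varphi].
\]
\end{lem}

\begin{proof}
We first claim that
\begin{equation}\label{eq:links}
\mu_\GG(\beta)\le\kappa^{j-|\beta|}\qquad\text{for every pattern }\beta.
\end{equation}
This is clear when $|\beta|\ge j$. If it fails, choose a counterexample $\beta$ of the largest size, and put $\lambda=j-|\beta|\ge1$. Conditionally on $\beta$, any $d-|\beta|\ge r\lambda$ of the remaining variables are independent and uniform. By the choice of $\beta$, the family $\{\alpha\setminus\beta:\alpha\in\GG,\ \alpha\supseteq\beta\}$ meets the hypotheses of Lemma~\ref{lem:spread}. So, given $\beta$, some member of $\GG$ occurs with probability at least $1-\varepsilon/2$. A point of $\Omega$ at which a member of $\GG$ occurs lies in $\varphi$. Hence
\[
\Pr[\Omega\setminus\varphi\mid\beta]\le\varepsilon/2.
\]
Now $\beta$ is a sub-pattern of a typical pattern, so $\Pr[\varphi\mid\beta]\ge3/4-\varepsilon/2\ge1/2$. The second inequality of \eqref{eq:remove} therefore holds for $(\varphi,\beta)$. As no further removal is possible, the first must fail, which means that $\beta$ is a certificate of $\varphi$. This contradicts the minimality of the members of $\GG$ that contain $\beta$, and proves \eqref{eq:links}.

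Let $N$ count the members of $\GG$ that occur, and put $\mu=\EE N=\sum_{\alpha\in\GG}\Pr[\alpha]$. Fix $\alpha\in\GG$ and group the members of $\GG$ consistent with $\alpha$ by their intersection with it. Since $2j\le d$, \eqref{eq:links} gives
\[
\EE[N\mid\alpha]\le\sum_{\beta\subseteq\alpha}\mu_\GG(\beta)\le(1+\kappa)^j,
\qquad\text{so}\qquad \EE N^2\le\mu(1+\kappa)^j.
\]
The members of $\GG$ are typical certificates, so $\EE[N\mathbf 1_\varphi]\ge\sum_{\alpha\in\GG}\Pr[\Omega\cap\alpha]\ge3\mu/4$. By the Cauchy--Schwarz inequality,
\[
(3\mu/4)^2\le\EE N^2\cdot\Pr[\varphi]\le\mu(1+\kappa)^j\Pr[\varphi],
\]
and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Call $(w,X)$ \emph{wide} if $w|_X$ contains a typical minimal certificate, of size greater than $t$, of some fact. A given pattern $\alpha$ of size $j$ is contained in $w|_X$ with probability at most $(d/m)^j\Pr[\alpha]$. By Lemma~\ref{lem:minimal}, the probability that $(w,X)$ is wide is at most
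\[
\sum_\varphi\sum_{j=t+1}^{\ell}2\Bigl(\frac{(1+\kappa)d}{m}\Bigr)^{j}\Pr[\varphi]\ \le\ 2V\cdot2^{-t}\ \le\ \frac14.
\]
By this bound, Lemma~\ref{lem:typical} and the hypothesis, there is a pair $(w,X)$ that is decoded, is not wide, and has $w$ typical.

We show by induction that every fact obtainable from this pair has a certificate $\alpha\subseteq w|_X$ with $|\alpha|\le t$. A fact that includes $\{w':w'_i=w_i\}$ has one of size $1$. If $\varphi$ includes the intersection of at most twelve facts that have such certificates, then their union has size at most $12t=\ell$ and is a certificate of $\varphi$. It contains a minimal certificate, which is typical because $w$ is. Since the pair is not wide, that certificate has size at most $t$.

Since the pair is decoded, we obtain a typical pattern $\alpha$ of size at most $t$ with $\Omega\cap\alpha\subseteq\{w':s(w')=s(w)\}$. Given $\alpha$, the secret therefore takes one particular value with probability at least $3/4$. But $t+1\le d$, so the secret is uniform given $\alpha$, and this probability is $1/q\le1/2$. This contradiction shows that $V>2^{t-3}$.
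\end{proof}

\section{Application}\label{sec:app}

\subsection{Decoding}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Arrivals count as steps, so $W>n\ge2$. The parameters of Theorem~\ref{thm:cost} satisfy $(1+\kappa)d=O(t^4\log^2m)$. Its condition $2(1+\kappa)d\le m$ therefore holds for $t=\lfloor c_1m^{1/4}/\sqrt{\log m}\rfloor$, where $c_1>0$ is a small absolute constant, provided that $t\ge1$. If $t<6$ the theorem follows from $\log W\ge1$ for small enough $c_0$, so assume $t\ge6$.

We have $d\le m\le k$ and $m\le n-k$. Choose disjoint sets $F,G\subseteq[n]$ with $|F|=k-d$ and $|G|=m$, and renumber so that $G=[m]$. Let $\CC$ be the set of codewords that vanish on $F$. The values of a random polynomial of degree less than $k$ at any $k$ points are independent and uniform. Hence, on $\CC$, any $d$ of $w_1,\dots,w_m,s$ are independent and uniform.

Take $\UU=\CC$. For each $w\in\CC$ and each $d$-element set $X\subseteq G$, fix a run on $w|_{F\cup X}$ that creates $\msg{\out}{s(w)}$. By Lemma~\ref{lem:cover} and averaging, some colouring $\chi$ is injective on the chosen run for at least three quarters of the pairs $(w,X)$. Form a pool from the facts of Section~\ref{sec:logic}, for this $\chi$ and for all arbiters, identifying each fact with the set of codewords in $\CC$ that satisfy it. By Lemmas~\ref{lem:cover} and~\ref{lem:few}, the pool has weight
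\[
V=45W^4(8W^2n)^z\le W^{10+6z}.
\]

Consider a pair $(w,X)$ on whose run $\chi$ is injective. That run is an $A$-run for some $A$. Let $e$ be an event in it that creates $\msg{\out}{s(w)}$. Theorem~\ref{thm:complete} gives $w|_{F\cup X}\vdash\occ_0(e)$. By Theorem~\ref{thm:sound}, every fact in this derivation is obtainable from $(w,X)$. Here the instances of \textsc{Arr} with $i\in F$ give facts that hold throughout $\CC$. Finally, if $w'\models\occ_0(e)$, then some run on $w'$ creates $\msg{\out}{s(w)}$, so $s(w')=s(w)$ by the definition of a decoder. Thus $(w,X)$ is decoded.

Theorem~\ref{thm:cost} now yields $(10+6z)\log W>t-3\ge t/2$, which proves the theorem.
\end{proof}

\subsection{Signalling}

\begin{proof}[Proof of Theorem~\ref{thm:signal}]
Given a circuit, take a private channel $b$ for each node, on which a replicated empty message means that the node has value $1$. An input node is implemented by $a_i?().{\ast}b!()$, and the constants by ${\ast}b!()$ and $\nil$. For a node $b$ with predecessors $b_1,b_2$ we use
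\[
\textsc{and}:\quad b_1?().b_2?().{\ast}b!()\qquad\qquad\textsc{or}:\quad b_1?().{\ast}b!()\parallel b_2?().{\ast}b!().
\]
Add $b?().\out!()$ for the output node. The only message on a private channel is replicated, so there is no race, and the work is $O(n+C)$.

Conversely, let $\UU$ consist of all subsets of $[n]$. For each $X$ with $f(X)=1$, fix a run on $X$ that creates $\msg{\out}{}$. If $n$ colourings are chosen independently, then a given run has a collision under all of them with probability at most $4^{-n}$. So we can fix $n$ colourings such that each chosen run is coloured injectively by one of them.

Consider one of these colourings and one arbiter. A fact satisfied by some $X$ is satisfied by the full input $[n]$, because $R_h(X)\subseteq R_h([n])$. By soundness and Lemma~\ref{lem:few}, all derivations therefore use facts from one set of size at most $V=45W^4$. Over this set there are at most $(V+1)^{13}$ combinations of premises and conclusion. Applying all the rules for $V$ rounds gives a monotone circuit of size $W^{O(1)}$ that decides $X\vdash\varphi$ for each $\varphi$.

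Take the disjunction of the outputs for the facts $\occ_0(e)$ in which $e$ creates $\msg{\out}{}$, over the $n$ colourings and all arbiters. By Theorems~\ref{thm:sound} and~\ref{thm:complete} it computes $f$. As $n<W$, its size is $W^{O(z+1)}$.
\end{proof}

With races, every monotone $f$ computable in polynomial time can be signalled cheaply. As in \eqref{eq:dec}, forward the index of each arrival to one collector, which keeps the set of indices seen so far and sends on $\out$ when $f$ first holds of that set. This takes $O(n)$ steps and is deterministic. On the other hand, Tardos \cite{Tardos} found a monotone function in polynomial time whose monotone circuits have size $2^{n^{\Omega(1)}}$. Cavalar, G\"o\"os, Riazanov, Sofronova and Sokolov \cite{CGRSS} proved the same bound for the existence of a perfect matching. Theorem~\ref{thm:signal} gives the following.

\begin{cor}[Matching]
Suppose that each of $n$ input channels announces one potential edge of a graph, and that the program must signal when the announced edges contain a perfect matching. A deterministic program does this in polynomial time. Every $(W,z)$-disciplined program for it has $(z+1)\log W\ge n^{\Omega(1)}$.
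\end{cor}

\subsection{Commutative Updates}

Another route to determinism lets threads update a shared cell in any order, provided that the updates commute and that reads only wait for a threshold \cite{KN}. To model this, fix a commutative monoid with $S$ elements, coded as integers. Regard a replicated message ${\ast}\msg{c}{x}$, with $x$ in the monoid, as an update of a cell $c$. The content of the cell is the product of all its updates, counted with multiplicity. For each subset $U$ of the monoid that is closed under multiplication by arbitrary elements, add a process $\mathsf{await}(c,U).P$, which steps to $P$ when the content of $c$ lies in $U$. Updates never count as races. Examples are saturating counters, maximum registers and finite lattices with threshold reads.

\begin{prop}[Small Cells]\label{prop:cells}
In the extended language, Theorem~\ref{thm:main} holds with $(z+1)\log W+\log S$ on the left-hand side.
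\end{prop}

\begin{proof}
The content of a cell depends only on the set of events, and once it is in $U$ it stays there. So Lemma~\ref{lem:union} still holds, and Lemma~\ref{lem:enable} holds with the additional condition that the content is in $U$.

Add facts $\acc_h(c,e,x)$, stating that $e\in R_h(u)$, that $e$ creates an update of $c$, and that the product of the updates of $c$ created by the events $e'\preceq e$ of $R_h(u)$ is a multiple of $x$. If $e$ creates the update $y$ of $c$, add the rules
\[
\frac{\occ_h(e)}{\acc_h(c,e,y)}\qquad\qquad\frac{\acc_h(c,e',x)\qquad\occ_h(e)}{\acc_h(c,e,xy)}\quad(e'\prec e).
\]
They are sound by commutativity. A $g$-support of an event that consumes $\mathsf{await}(c,U).P$ now also contains a fact $\acc_g(c,e',x)$ with $x\in U$, unless $U$ contains the unit and is therefore the whole monoid. Such a support still has at most four members, and it ensures that the content of $c$ after $R_g(u)$ lies in $U$. The proof of Theorem~\ref{thm:sound} then applies unchanged. In Theorem~\ref{thm:complete}, apply the new rules to the earlier updates of $c$ in the order $\prec$.

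Each input satisfies at most $(M+1)WS$ new facts, so the bound of Lemma~\ref{lem:few} becomes $54W^4S$. The pool in the proof of Theorem~\ref{thm:main} then has weight at most $W^{10+6z}S$, and the rest of that proof is the same.
\end{proof}

\subsection{Discussion}

Three features of the problem matter. First, some inputs may never arrive. A program that is certain to receive them all can read them in a fixed order and compute sequentially. Second, $W$ bounds the total work when every server answers. We claim nothing about how soon a favourable scheduler can produce the result.

Third, a wrong answer may never be sent, not even temporarily. This is what another component needs if it is to read $\out$ safely. The postconditions of \cite{FRS} describe only the final state, and if a program may take its own outputs back, the gap for signalling disappears.

\begin{prop}[Retraction]
If a Boolean function $f$, monotone or not, has a circuit of size $C$, then there is a race-free program with work $(n+C)^{O(1)}$ whose final configuration on $X$ contains exactly $f(X)$ copies of $\msg{\out}{}$.
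\end{prop}

\begin{proof}
For $0\le j\le n$, let $f_j(X)=1$ if $|X|>j$, or if $|X|=j$ and $f(X)=1$. By Berkowitz's theorem \cite{Berkowitz,Valiant}, each $f_j$ has a monotone circuit of size $O(C)+n^{O(1)}$. Run the programs of Theorem~\ref{thm:signal} for all the $f_j$, sharing their input nodes, and let each arrival also start a thread $\out?().\nil$. On $\out$ all messages are identical and so are all receivers, so there is no race. The number of messages left is $\sum_jf_j(X)-|X|=f(X)$.
\end{proof}

\section{Conclusion}\label{sec:conc}

Deterministic message-passing programs can be exponentially more efficient than race-free ones. The gap survives name passing, replication, duplicated signals, a small number of selections and small commutative cells. A verification method that is to cover efficient programs for reading a quorum must therefore go beyond excluding races. It has to show that some substantial interference leaves the result unchanged.

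\subsection{Related Work}

Determinism through the absence of conflict goes back to \cite{KM,Kahn,Keller}. It underlies linear channel types \cite{KPT}, the capability calculus of Terauchi and Aiken \cite{TA}, and the logic of \cite{FRS}, from which we take the setting and the question. Moine, Westrick and Tassarotti \cite{MWT} have recently developed logics that exploit internal determinism to verify a single schedule. Logics with ghost state can reason about interference directly, for message passing \cite{Actris} as well as for shared objects, where completeness theorems are now known \cite{ZGT}. Our results show that some reasoning about interference cannot be avoided by rewriting the program.

The classical limitations of deterministic disciplines concern definability. Parallel-or is not sequential \cite{Plotkin}, and there are similar separations for dataflow networks \cite{PSS}. That obstacle is removed by allowing identical messages, as we do, and the decoder of Example~\ref{ex:three} shows that our task is then solvable. In the other direction, Blelloch, Fineman, Gibbons and Shun \cite{BFGS} show that internally deterministic algorithms can be fast on complete inputs. We know of no earlier superpolynomial separation between the work of race-free and of deterministic programs.

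The closest precedents for Theorem~\ref{thm:signal} are the use of monotone circuit bounds against Datalog by Afrati, Cosmadakis and Yannakakis \cite{ACY}, and the equivalence of hazard-free and monotone complexity for monotone functions, due to Ikenmeyer et al.\ \cite{IKLLMS}. Both concern models in which a fixed family of rules or gates is given. In our setting the rules must be extracted from the runs of a Turing-complete program that reuses its channels.

Section~\ref{sec:cost} follows the approximation method of Razborov \cite{Razborov}, Andreev \cite{Andreev}, and Alon and Boppana \cite{AB}. It borrows robust sunflowers from Rossman \cite{Rossman}, spread families from Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, and the use of limited independence from Harnik and Raz \cite{HR} and from Cavalar, Kumar and Rossman \cite{CKR}. Those arguments charge an error to each gate of a small circuit. The new feature of Theorem~\ref{thm:cost} is that it charges each fact in proportion to its probability, and so applies when only the number of facts true of each input is bounded.

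\subsection{Future Work}

The exponent in Theorem~\ref{thm:main} is unlikely to be optimal. For $k=\lceil n/2\rceil$ we know no race-free decoder with work $2^{o(n)}$, and no decoder with polynomial work that makes $o(n)$ selections.

Our notion of race also forbids different receivers to draw from a pool of identical messages, even if the pool never runs out. Whether the lower bounds extend to such programs remains open.

Finally, the decoder \eqref{eq:dec} is deterministic because any $k$ shares give the same answer. This is a property of the data, and not of who owns a channel. It would be useful to have a permission-based logic in which such agreement can license a race while keeping the sequential style of reasoning of \cite{FRS}.

\appendix
\section{Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:spread}]
Let $N$ count the members of $\GG$ that occur, and put $\mu=\EE N\ge\kappa^\lambda$. Since $r$ is even, $\Pr[N=0]\le\EE(N-\mu)^r/\mu^r$. We expand
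\[
\EE(N-\mu)^r=\sum_{\gamma_1,\dots,\gamma_r\in\GG}\EE\prod_{i=1}^r\bigl(\mathbf 1_{\gamma_i}-\Pr[\gamma_i]\bigr).
\]
Each term involves at most $r\lambda$ variables, which are independent. Say that two patterns \emph{meet} if their domains intersect. A term vanishes if some $\gamma_i$ meets none of the others. In each remaining tuple, at least $r/2$ of the patterns meet an earlier one, or at least $r/2$ meet a later one. Reversing the tuple exchanges these cases, so at the cost of a factor $2$ we need only bound the absolute values of the terms in the first case.

The absolute value of a term is at most
\[
\sum_{I\subseteq[r]}\ \Pr\Bigl[\bigcap_{i\in I}\gamma_i\Bigr]\prod_{i\notin I}\Pr[\gamma_i].
\]
Fix $I$, and fix the set $J$ of positions $i$ at which $\gamma_i$ meets an earlier pattern, with $|J|\ge r/2$. There are at most $4^r$ choices of $(I,J)$. The summand for $I$ is a product $\prod_if_i$. Here $f_i=\Pr[\gamma_i]$ for $i\notin I$, while for $i\in I$ it is the probability of $\gamma_i$ conditional on the earlier patterns indexed by $I$. We may assume that those earlier patterns are consistent, as otherwise the product is $0$. Write $\alpha$ for their union, which assigns values to at most $r\lambda$ variables. For fixed $\gamma_1,\dots,\gamma_{i-1}$, we bound the sum of $f_i$ over the admissible $\gamma_i$.

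If $i\notin J$, then $f_i=\Pr[\gamma_i]$ and the sum is at most $\mu$.

If $i\in J$, consider first the patterns $\gamma_i$ for which $i\notin I$ or $\gamma_i$ does not meet $\alpha$. For these, $f_i=\Pr[\gamma_i]$. Each of them involves one of the at most $r\lambda$ variables of the earlier patterns. The total probability of the members of $\GG$ that involve a given variable $x$ is
\[
\sum_v q^{-1}\mu_\GG(\{(x,v)\})\le\kappa^{\lambda-1},
\]
so these patterns contribute at most $r\lambda\kappa^{\lambda-1}$. Any other $\gamma_i$ with $f_i\neq0$ is consistent with $\alpha$ and has a non-empty intersection $\beta$ with it, and then $f_i=q^{-(\lambda-|\beta|)}$. Since $r\lambda\le\kappa$, these contribute at most
\[
\sum_{\emptyset\neq\beta\subseteq\alpha}\kappa^{\lambda-|\beta|}\le\kappa^\lambda\bigl((1+1/\kappa)^{r\lambda}-1\bigr)\le2r\lambda\kappa^{\lambda-1}.
\]
The sum for $i\in J$ is thus at most $3r\lambda\kappa^{\lambda-1}\le\mu/64$.

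Summing over $\gamma_r,\gamma_{r-1},\dots,\gamma_1$ in turn, each pair $(I,J)$ contributes at most $\mu^r64^{-r/2}=\mu^r8^{-r}$. Hence
\[
\EE(N-\mu)^r\le2\cdot4^r\cdot8^{-r}\mu^r=2^{1-r}\mu^r,
\]
as required.
\end{proof}

\end{document}
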